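# A zero–infinity law for Hausdorff measures of generic points of non-statistical interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an interval map with several equally sticky neutral fixed points, and a continuum $C$ of measures carried by these points. Coates and Gelfert proved that the set $G_C$ of points whose empirical measures accumulate exactly on $C$ has Hausdorff dimension 1. We determine the Hausdorff measure of $G_C$ for every gauge function, using a mild regularity condition for the upper bound. The transition from zero to infinite measure occurs at $r(\log 1/r)^{\theta(C)}$, where $\theta(C)$ is a persistence exponent of a stable process. The critical case is included. The exponent is $1$ for the basin of a fixed point, is $\infty$ for the basin of a non-ergodic combination of fixed points, and is given by the generalized arcsine law for half-spaces. We also find the exact tail condition under which the dimension theorem holds.

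## 1. Introduction

### Setting

Let $X$ be $[0,1]$ or $\mathbb R/\mathbb Z$, and let $f:X\to X$ have distinct fixed points $\xi_1,\dots,\xi_d$, where $d\ge2$. Let $V(x)$ be the set of weak\* limit points of $\mathcal E_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$.

Let $\Delta\subset\mathbb R^d$ be the simplex of probability vectors, with vertices $\mathbf e_j$, and put $\nu_p=\sum_jp_j\delta_{\xi_j}$. Throughout, $C\subset\Delta$ is nonempty, closed and connected, and
$$\nu_C=\{\nu_p:p\in C\},\qquad G_C=\{x:V(x)=\nu_C\}.$$
Thus $G_{\{p\}}$ is the basin of $\nu_p$. We use the following hypotheses.

**(H1)** There is a set $Y\subset X$ which, up to a Lebesgue null set, is a countable disjoint union of open intervals $a\subset Y$, called *letters*. The first return time $\tau$ to $Y$ is finite and constant on each letter. The map $F=f^\tau$ is a topologically mixing, uniformly expanding Gibbs–Markov map with finitely many images. That is, it maps each letter $C^1$-diffeomorphically onto one of the intervals $Y_1,\dots,Y_\ell$, each a union of letters up to a null set; $|F'|\ge\lambda>1$; and $\log|F'|$ is uniformly Lipschitz on letters for a symbolic metric.

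Let $\mu$ be the absolutely continuous $F$-invariant probability. Let $Y_\infty$ be the set of points whose whole $F$-orbit lies in letters.

**(H2)** No $\xi_j$ lies in $\overline Y$. Each letter $a$ has a *type* $j(a)\in\{1,\dots,d\}$. For each neighbourhood $U$ of $\xi_j$, the number of $0\le i<\tau(x)$ with $f^ix\notin U$ is bounded uniformly over $x$ in letters of type $j$.

Let $\mu_j(t)$ be the measure of the union of the letters of type $j$ with $\tau>t$.

**(H3)** The function $N(t)=1/\mu(\tau>t)$ is regularly varying of index $\alpha\in(0,1)$, and $N(t)\mu_j(t)\to\gamma_j>0$ for each $j$.

Assumptions 1–3 of Coates and Gelfert [CG] give (H1)–(H3) with $N(t)\sim \mathrm{const}\cdot t^\alpha$. For (H2), use their dynamical separation assumption and their Remark 2.3. For upper bounds only, we need one more condition.

**(H4)** We have $\sum_a|a|^{1-\eta}<\infty$ for some $\eta\in(0,1)$. For all but countably many $x\in X$ there is $k\ge0$ such that $f^kx\in Y_\infty$ and $f^k$ is a $C^1$ diffeomorphism near $x$.

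If $\#\{a:\tau(a)\le n\}$ grows at most polynomially, the summability follows from (H3) by Hölder's inequality on dyadic ranges of $\tau$. In particular, (H4) holds for the finite-branch maps of [CG, Example 8.1], which include the model example of that paper.

### Previous results

The main theorem of [CG] is that $\dim_HG_C=1$. In the same setting, $G_\Delta$ has full Lebesgue measure by Coates, Melbourne and Talebi [CMT]; see [ATZ] for $d=2$. Hence $G_C$ is Lebesgue null for $C\neq\Delta$.

Earlier full-dimension results for level sets and generic points of parabolic maps appear in [GR], [JJÖP] and [JT]. For $C^2$ maps with finitely many full branches, a dimension formula covering $G_C$ is stated without detailed proof in [MSY, Theorem 1′].

These results give the same size to all the sets $G_C$ with $C\ne\Delta$. I know of no earlier result on their Hausdorff measures at a finer scale.

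### New results

A *gauge* is a nondecreasing function $g:(0,\infty)\to(0,\infty)$ with $g(0+)=0$. Write $\mathcal H^g$ for its Hausdorff measure, and put
$$\kappa(g)=\liminf_{r\to0}\frac{\log(g(r)/r)}{\log\log(1/r)}\in[-\infty,\infty].$$
For $g_s(r)=r(\log1/r)^s$ we have $\kappa(g_s)=s$. For $g(r)=r^s$ with $0<s<1$ we have $\kappa(g)=\infty$.

Let $\|\cdot\|$ be the $\ell^1$ norm, let $\operatorname{dir}z=z/\|z\|$, and let $C^\varepsilon$ be the open $\varepsilon$-neighbourhood of $C$ in $\Delta$. The set $C^\varepsilon$ is connected.

A *path* is a càdlàg, coordinatewise nondecreasing map $\omega:[0,\infty)\to\mathbb R_+^d$ with $\omega(0-)=\omega(0)=0$. For $p\in\Delta$ put
$$\mathcal R_t(p,\omega)=\{\operatorname{dir}(p+y):\ y\in[\omega(s-),\omega(s)],\ 0\le s\le t\}.$$
This is the compact set of directions visited by $p+\omega$ up to time $t$, with jumps filled in by segments.

Let $Z=(Z^1,\dots,Z^d)$ consist of independent driftless $\alpha$-stable subordinators whose Lévy measures have tails $\gamma_ju^{-\alpha}$. Define
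$$\theta(C)=\lim_{\varepsilon\downarrow0}\ \liminf_{t\to\infty}\ \frac{-\log\sup_{p\in C}\mathbb P\big(\mathcal R_t(p,Z)\subset C^\varepsilon\big)}{\log t}\in[0,\infty].$$
The outer limit exists by monotonicity.

**Theorem 1.** *Assume (H1)–(H3). Let $C\ne\Delta$ and let $g$ be any gauge.*

*(a) If $\kappa(g)\ge\theta(C)$, then $G_C\cap I$ has infinite, and even non-$\sigma$-finite, $\mathcal H^g$-measure for every open interval $I$ that meets a letter.*

*(b) If $\kappa(g)<\theta(C)$ and (H4) holds, then $\mathcal H^g\{x:V(x)\subset\nu_C\}=0$. In particular $\mathcal H^g(G_C)=0$.*

**Theorem 2.** *Assume (H1)–(H3) and let $C\ne\Delta$.*

*(a) We have $\theta(C)>0$. If $C$ contains a vertex, then $\theta(C)\le1$. If $C$ has nonempty interior in $\Delta$, then $\theta(C)<\infty$.*

*(b) Suppose $C$ has zero $(d-1)$-dimensional volume. Then $\theta(C)=1$ if $C$ contains a vertex, and $\theta(C)=\infty$ otherwise.*

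*(c) Let $C=\{p\in\Delta:\langle h,p\rangle\ge0\}$, where $h\in\mathbb R^d$ has entries of both signs. With $A_\pm=\sum_j\gamma_j\max(\pm h_j,0)^\alpha$,*
$$\theta(C)=\mathbb P(\langle h,Z_1\rangle<0)=\frac12-\frac1{\pi\alpha}\arctan\Big(\frac{A_+-A_-}{A_++A_-}\tan\frac{\pi\alpha}2\Big).$$

For $C\neq\Delta$, the theorem of [CG] follows from the case $g(r)=r^s$ of Theorem 1(a). Under (H1)–(H4), the two theorems give the following sharp statements.

- The basin of $\delta_{\xi_j}$ has $\mathcal H^{g_s}$-measure $0$ for $s<1$ and $\infty$ for $s\ge1$.
- The basin of a non-ergodic $\nu_p$ has $\mathcal H^{g_s}$-measure $0$ for every $s$. It has infinite measure for every gauge $r(\log1/r)^{s(r)}$ with $s(r)\to\infty$, however slowly.
- Let $f(x)=x+4x^3$ on $[0,\frac12]$ and $f(x)=1-f(1-x)$ on $(\frac12,1]$, so that $\alpha=\frac12$ and $\gamma_1=\gamma_2$. For $C=\{p:p_1\ge y\}$ with $0<y\le1$, the measure $\mathcal H^{g_s}(G_C)$ is $0$ if $s<\frac2\pi\arcsin\sqrt y$ and $\infty$ otherwise.

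The last theorem shows that the dimension statement needs neither equal stickiness, nor regular variation, nor an infinite invariant measure.

**Theorem 3.** *Assume (H1) and (H2). If $\limsup_{t\to\infty}t^{-1}\log\mu_j(t)=0$ for every $j$, then $\dim_HG_C=1$ for every $C$. Conversely, if (H4) holds and this condition fails for some $j$, then $\dim_HG_{\{\mathbf e_j\}}<1$.*

The reduction to return times follows [CG], and the stable scaling limit is the one used by Sera [S]. The main new step is Proposition 7. It identifies $\alpha\theta(C)$ as the abscissa of convergence of a series and shows that the series diverges there. This divergence yields building blocks that are strictly cheaper than the critical rate (Lemma 9). The idea is analogous to the classical argument that adding a loop to a graph increases its entropy.

## 2. Preliminaries

The symbols $K$ and $c$ denote positive constants that may change from line to line.

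### Words

A *word* $w=a_0\cdots a_{n-1}$ is a string of letters whose cylinder $[w]=\bigcap_iF^{-i}a_i$ is nonempty. The cylinder is an open interval of length $|w|\le\lambda^{-n}$. Put
$$n(w)=n,\qquad Y_w=F^n[w],\qquad S(w)=\sum_i\tau(a_i)\mathbf e_{j(a_i)},\qquad\tau(w)=\|S(w)\|.$$
For $x\in[w]$ write $S_n(x)=S(w)$ and $\tau_n(x)=\tau(w)$, with $S_0=0$ and $\tau_0=0$. Strings that are not words are given measure zero.

We use standard facts about Gibbs–Markov maps ([A, Chapter 4], [AD]). There is $D\ge1$ such that the density of $\mu$ on $Y$ lies in $[D^{-1},D]$ and, for all words $w$ and Borel sets $A$,
$$D^{-1}\mu[w]\,\mu(A\cap Y_w)\le\mu\big([w]\cap F^{-n(w)}A\big)\le D\,\mu[w]\,\mu(A\cap Y_w).\tag{1}$$
The sequence of letters is also $\psi$-mixing under $\mu$.

By topological mixing we can fix, for each pair $k,l\le\ell$, a word $u$ with $[u]\subset Y_k$ and $Y_u=Y_l$. Call these finitely many words *connectors*. The $Y_l$ cover all letters. So by (1) there is $c_0\in(0,1)$ such that, for every word $w$ and every set $\mathcal A$ of letters, some connector $u$ satisfies
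$$\sum_{a\in\mathcal A}\mu[wua]\ge c_0\,\mu[w]\sum_{a\in\mathcal A}\mu[a].\tag{2}$$

For $x\in Y_\infty$, let $\Gamma_x$ be the polygon through $S_0(x),S_1(x),\dots$, parametrized so that $\|\Gamma_x(t)\|=t$.

**Lemma 4.** *Assume (H1) and (H2), and let $x\in Y_\infty$. Then $V(x)\subset\nu_\Delta$ if and only if $\tau_n(x)/n\to\infty$. In that case $V(x)$ consists of the measures $\nu_p$ with $p$ a limit point of $\Gamma_x(t)/t$ as $t\to\infty$.*

*Proof.* If $V(x)\subset\nu_\Delta$, then $n/\tau_n\le\mathcal E_{\tau_n}(x)(\overline Y)\to0$.

Conversely, let $\phi$ be continuous and $\delta>0$. By (H2) there is $K$ such that the sum of $\phi$ over the first $k$ points of any excursion of type $j$ differs from $k\phi(\xi_j)$ by at most $\delta k+K$. Hence, for $\tau_n\le m<\tau_{n+1}$,
$$\Big|\int\phi\,d\mathcal E_m(x)-\int\phi\,d\nu_{\Gamma_x(m)/m}\Big|\le\delta+K\frac{n+1}{\tau_n}.$$
The remaining assertions follow. ∎

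### Mass distribution

A *tree* consists of a root word $w_0$ and, for each node $w$, a finite nonempty set of children. The children are proper extensions of $w$ with disjoint cylinders. Write $w^-$ for the parent of $w$. The *limit set* consists of the points that lie in all cylinders along some infinite branch. For small $r$, let $\mathcal W_r$ be the finite set of nodes with $\lambda^{-n(w)}\le r<\lambda^{-n(w^-)}$.

**Lemma 5.** *Suppose a positive function $\rho$ on the nodes satisfies*
$$\sum_{w'\text{ child of }w}\mu[w']\rho(w')\ge\mu[w]\rho(w)\quad\text{for all }w,\qquad\lim_{r\to0}\frac r{g(r)}\max_{\mathcal W_r}\rho=0.$$
*Then the limit set has non-$\sigma$-finite $\mathcal H^g$-measure.*

*Proof.* Give the root mass 1, and split the mass of each node among its children in proportion to $\mu[w']\rho(w')$. By induction, each node $w$ receives mass at most $K\mu[w]\rho(w)$. Send each infinite branch to the common point of its closed cylinders. This gives a probability $\mathfrak m$ on $X$.

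Let $I$ be an interval of small length $r$. Each branch has exactly one node in $\mathcal W_r$. The cylinders of these nodes are disjoint, and those whose closures meet $I$ lie in an interval of length $3r$. Thus
$$\mathfrak m(I)\le 3DKr\max_{\mathcal W_r}\rho=o(g(r)),$$
uniformly in $I$. Hence $\mathfrak m$ vanishes on sets of finite $\mathcal H^g$-measure. In particular it vanishes on the countable set of endpoints of cylinders, so it is carried by the limit set. ∎

### The scaling limit

From here to the end of Section 6, assume (H1)–(H3). Potter's bounds [BGT, Theorem 1.5.6] say that for each $\delta>0$ and all large $T$,
$$\tfrac12u^{\alpha-\delta}\le N(uT)/N(T)\le2u^{\alpha+\delta}\qquad(u\ge1).\tag{3}$$

Let $k_0$ exceed the lengths of all connectors. By (2), conditionally on any cylinder, one of the next $k_0$ letters has $\tau>T$ with probability at least $c_0/N(T)$. Therefore
$$\mu(\tau_n\le T)\le Ke^{-cn/N(T)},\qquad\sum_{n\ge0}\mu(\tau_n\le T)\le KN(T).\tag{4}$$

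Define random paths on $Y_\infty$ by $W^T(t)=T^{-1}S_{\lfloor N(T)t\rfloor}$.

**Lemma 6.** *As $T\to\infty$, $W^T$ converges in law to $Z$ in the Skorokhod $J_1$ topology, both under $\mu$ and under each $\mu(\cdot\mid Y_l)$.*

*Proof.* We use the following result of Tyran-Kamińska [TK, Theorem 1.1 and Corollary 1.2]. Let $(v_i)$ be a stationary, strongly mixing sequence of random vectors, with $v_1$ regularly varying of index $\alpha\in(0,1)$. Let $n\mathbb P(|v_1|>c_n)\to1$, and suppose that for every $\delta>0$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ n\sum_{2\le i\le n/k}\mathbb P(|v_1|>\delta c_n,\ |v_i|>\delta c_n)=0.$$
Then the partial sum processes, normalized by $c_n$ and centred by truncated means, converge in $J_1$ to a stable process with Lévy measure $\lim_n n\mathbb P(v_1/c_n\in\cdot)$.

This applies to $v_i=S_1\circ F^{i-1}$, because (1) gives $\mu(\tau>t,\ \tau\circ F^i>t)\le D\mu(\tau>t)^2$ for $i\ge1$. Since $\alpha<1$, the centring terms converge by Karamata's theorem, and removing them gives the driftless process $Z$. For $n=\lfloor N(T)\rfloor$ we have $c_n\sim T$. This proves convergence under $\mu$.

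For fixed $k$, the $J_1$ distance between $W^T$ and $W^T\circ F^k$ tends to zero pointwise. By $\psi$-mixing, the laws of $W^T\circ F^k$ under $\mu$ and under $\mu(\cdot\mid Y_l)$ are close in total variation for large $k$, uniformly in $T$. This proves the second assertion. ∎

If $\omega_n\to\omega$ in $J_1$, there are time changes $\chi_n\to\mathrm{id}$ with $\omega_n\circ\chi_n\to\omega$ locally uniformly. If also $p_n\to p$, then
$$\mathcal R_{\chi_n(t)}(p_n,\omega_n)\to\mathcal R_t(p,\omega)\quad\text{in the Hausdorff metric, locally uniformly in }t.\tag{5}$$
Consequently, an event is open in $(p,\omega)$ if it asserts the existence of finitely many times $t_i$ satisfying open conditions on $t_i$, $p+\omega(t_i)$ and $\mathcal R_{t_i}(p,\omega)$. For a compact set, being contained in an open set and meeting an open set are both open conditions.

We also use two elementary relations, valid for $p,q\in\Delta$ and $y,z\in\mathbb R^d_+$ with $z\ne0$:
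$$\|\operatorname{dir}(p+y)-\operatorname{dir}(q+y)\|=\frac{\|p-q\|}{1+\|y\|},\qquad\|\operatorname{dir}(z+y)-\operatorname{dir}z\|\le\frac{2\|y\|}{\|z\|}.\tag{6}$$

Finally, recall that $(Z_{u^\alpha t})_t$ has the law of $(uZ_t)_t$. For $t>0$, the vector $Z_t$ has a density and its support is $\mathbb R_+^d$. Also $\mathbb P(Z^j_1>u)\sim\gamma_ju^{-\alpha}$.

## 3. The exponent as an abscissa of convergence

For $k\ge2$, let $A_k(p,\varepsilon)$ be the event that for some $t$,
$$\mathcal R_t(p,Z)\subset C^\varepsilon\quad\text{and}\quad2^{k-1}<\|p+Z_t\|<2^{k+2}.$$
Put $q_k(\varepsilon)=\sup_{p\in C}\mathbb P(A_k(p,\varepsilon))$ and $q_k(0+)=\lim_{\varepsilon\downarrow0}q_k(\varepsilon)$.

Let $\zeta_k=\inf\{t:1+\|Z_t\|>2^{k-1}\}$, a positive stopping time. On $A_k(p,\varepsilon)$ we have
$$\mathcal R_{\zeta_k}(p,Z)\subset C^\varepsilon,\qquad2^{k-1}\le\|p+Z_{\zeta_k}\|<2^{k+2}.\tag{7}$$

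**Proposition 7.** *For $0\le b<\infty$ the following are equivalent.*

*(i) $b<\alpha\theta(C)$.*

*(ii) $\sum_k2^{kb}q_k(\varepsilon)<\infty$ for some $\varepsilon>0$.*

*(iii) $\sum_k2^{kb}q_k(0+)<\infty$, and $b<\alpha$ if $C$ contains a vertex.*

*(iv) There are $\varepsilon>0$, $s>b/\alpha$, $K$ and $T_0$ such that*
$$\mu\big(\mathcal R_t(p,W^T)\subset C^\varepsilon\big)\le Kt^{-s}\qquad\text{for all }p\in\Delta,\ T\ge T_0,\ t\ge1.$$

*Proof.* **(i)⇒(ii).** The event $\|Z_{\zeta_k+2^{k\alpha}}-Z_{\zeta_k}\|<\varepsilon2^{k-2}$ is independent of the past at time $\zeta_k$. Its probability $c_\varepsilon>0$ does not depend on $k$. By (6) and (7),
$$c_\varepsilon\, q_k(\varepsilon)\le\sup_{p\in C}\mathbb P\big(\mathcal R_{2^{k\alpha}}(p,Z)\subset C^{2\varepsilon}\big).$$
Choose $s\in(b/\alpha,\theta(C))$. For small $\varepsilon$ and all large $k$, the right side is at most $2^{-k\alpha s}$.

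**(ii)⇒(iii).** Only the vertex condition needs proof. If $\mathbf e_j\in C$, then $A_k(\mathbf e_j,\varepsilon)$ contains the event
$$\sum_{i\ne j}Z_1^i<\min(\varepsilon/2,1),\qquad2^k<Z_1^j\le2^{k+1}.$$
Hence $q_k(\varepsilon)\ge c2^{-k\alpha}$ for large $k$, and (ii) forces $b<\alpha$.

**(iii)⇒(iv).** Choose $m\ge2$ with
$$\sum_{k\ge m}2^{(k+1)b}q_k(0+)<\frac1{4D}.$$
For $z\in\mathbb R_+^d$ with $T=\|z\|>0$, define on $Y_\infty$
$$\sigma=\min\{n:\|z+S_n\|\ge2^mT\},\qquad R=\|z+S_\sigma\|/T.$$
Say that the walk *survives to step $n$* if the polygon through $z,z+S_1,\dots,z+S_n$ has all its directions in $C^\varepsilon$. Let $\Omega$ be the event of survival to step $\sigma$. We first find $\beta>b$, $\varepsilon>0$ and $T_0$ such that
$$\int_\Omega R^\beta\,d\mu\le\frac1{2D}\qquad\text{whenever }\|z\|\ge T_0.\tag{8}$$

*Large values of $R$.* Fix $b_1>b$, with $b_1<\alpha$ if $C$ contains a vertex. We claim that there is $M>m$ such that, for all small $\varepsilon$ and all large $T$,
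$$\int_{\Omega\cap\{R\ge2^M\}}R^{b_1}\,d\mu\le\frac1{4D}.\tag{9}$$

Suppose $C$ contains no vertex. Then there is $\delta>0$ such that, for all small $\varepsilon$, all coordinates of points of $C^\varepsilon$ are at most $1-\delta$. The last step of the walk is parallel to an axis and has length at least $(R-2^m)T$. Hence $R\le2^m/\delta$ on $\Omega$, and (9) follows.

Suppose $C$ contains a vertex, and fix $\alpha'\in(b_1,\alpha)$. For $u\ge2^{m+1}$, (1), (4) and (3) give
$$\mu(R>u)\le\sum_{n\ge0}\mu\big(\tau_n\le2^mT,\ \tau\circ F^n>uT/2\big)\le K\frac{N(2^mT)}{N(uT/2)}\le K_mu^{-\alpha'}.$$
Again (9) follows.

*Bounded values of $R$.* For fixed $k\ge2$ and $\varepsilon$, we claim that
$$\limsup_{T\to\infty}\ \sup_{\|z\|=T}\mu\big(\Omega\cap\{2^k\le R<2^{k+1}\}\big)\le q_k(3\varepsilon).\tag{10}$$
It suffices to consider sequences $z_n$ with $T_n=\|z_n\|\to\infty$ and $\operatorname{dir}z_n\to p'\in\overline{C^\varepsilon}$. Choose $p\in C$ with $\|p-p'\|\le\varepsilon$. By Lemma 6 and Skorokhod's representation theorem, we may assume that $W^{T_n}\to Z$ almost surely, with time changes $\chi_n$.

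Suppose the event in (10) occurs for infinitely many $n$. For these $n$, the times $\chi_n^{-1}(\sigma/N(T_n))$ are bounded, because $\|Z_t\|\to\infty$. By (5) and (6), for large $n$ such a time witnesses $A_k(p,3\varepsilon)$. Fatou's lemma gives (10).

Now choose $\varepsilon$ small and $\beta\in(b,b_1)$ close to $b$, so that
$$\sum_{m\le k<M}2^{(k+1)\beta}q_k(3\varepsilon)<\frac1{4D}.$$
Then (9) and (10) give (8).

*Iteration.* Let $T\ge T_0$. Put $\sigma_0=0$, $z_i=z+S_{\sigma_i}$ and $\sigma_{i+1}=\min\{n:\|z+S_n\|\ge2^m\|z_i\|\}$. Let $\Omega_i$ be the event of survival to step $\sigma_i$. Conditioning on the first $\sigma_i$ letters and using (1) and (8), we obtain by induction
$$\int_{\Omega_i}(\|z_i\|/T)^\beta\,d\mu\le2^{-i}.$$

Suppose the walk survives to step $n$ and $\tau_n>uT$. For the last $i$ with $\sigma_i\le n$, the event $\Omega_i$ holds and $\|z_i\|>2^{-m}uT$. Markov's inequality, summed over $i$, together with (4), gives
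$$\mu(\text{survival to step }n)\le2(2^m/u)^\beta+Ke^{-cn/N(uT)}.$$

Choose $\alpha''>\alpha$ with $s:=\beta/\alpha''>b/\alpha$. Take $z=Tp$, $n=\lfloor tN(T)\rfloor$ and $u=t^{1/\alpha''}$. After increasing $T_0$, (3) gives $n/N(uT)\ge ct^\delta$ for some $\delta>0$. This proves (iv).

**(iv)⇒(i).** By right-continuity, $\mathcal R_t(p,\omega)\subset C^\varepsilon$ holds if and only if $\mathcal R_{t'}(p,\omega)\subset C^\varepsilon$ for some $t'>t$. So this event is open. Lemma 6 and the portmanteau theorem give $\mathbb P(\mathcal R_t(p,Z)\subset C^\varepsilon)\le Kt^{-s}$. Thus $\theta(C)\ge s>b/\alpha$. ∎

## 4. Proof of Theorem 1(a)

We first show that $Z$ can be steered along any prescribed route.

**Lemma 8.** *Let $U\subset\Delta$ be relatively open and connected, let $Q\subset U$ be compact, and let $O_0,\dots,O_k\subset U$ be nonempty and relatively open. There are $c>0$ and $\Lambda>4$ with the following property. For every $q\in Q$, with probability at least $c$ there is a time $t$ such that $\mathcal R_t(q,Z)$ lies in $U$ and meets every $O_i$, and*
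$$\operatorname{dir}(q+Z_t)\in O_0,\qquad4<\|q+Z_t\|<\Lambda.$$

*Proof.* The event is open in $(q,\omega)$, so its probability is lower semicontinuous in $q$. It is also nondecreasing in $\Lambda$. By compactness it suffices to show, for each fixed $q$, that the probability is positive for some $\Lambda$.

Take a Lipschitz curve $\varphi:[0,1]\to U$ that starts at $q$, visits every $O_i$ and ends in $O_0$. Put
$$\Phi(u)=q+\int_0^uAe^{Av}\varphi(v)\,dv.$$
Then $\Phi$ is coordinatewise nondecreasing and $\|\Phi(u)\|=e^{Au}$. Integration by parts gives $\|\operatorname{dir}\Phi(u)-\varphi(u)\|\le\operatorname{Lip}(\varphi)/A$. Fix $A\ge2$ so large that $\operatorname{dir}\Phi$ also stays in $U$, visits every $O_i$ and ends in $O_0$.

With positive probability, $Z_i-Z_{i-1}$ is within $n^{-2}$ of $\Phi(i/n)-\Phi((i-1)/n)$ for every $1\le i\le n$. On this event, by monotonicity, the filled-in path $q+Z$ on $[i-1,i]$ is within $O(1/n)$ of $\Phi(i/n)$. For large $n$, the time $t=n$ has the required properties with $\Lambda=e^A+1$. ∎

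The next lemma provides the building blocks. The strict inequality $\beta<\alpha\theta(C)$ in it is what settles the critical case.

**Lemma 9.** *Let $C\ne\Delta$. Then $\theta(C)>0$, and there is $p\in C$ with the following property. For every $\varepsilon>0$ there are $\beta\in(0,\alpha\theta(C))$ and $H>4$ such that every word $w$ with*
$$T:=\tau(w)\ge H,\qquad\|\operatorname{dir}S(w)-p\|<\varepsilon$$
*has a finite family of extensions $w'$, with disjoint cylinders, satisfying:*

1. *$4T\le\tau(w')\le HT$ and $N(T)/H\le n(w')-n(w)\le HN(T)$.*
2. *The directions of the part of the polygon between $S(w)$ and $S(w')$ form a set within Hausdorff distance $3\varepsilon$ of $C$. Moreover, $\|\operatorname{dir}S(w')-p\|<\varepsilon/2$.*
3. *$\sum_{w'}\mu[w']\,\tau(w')^\beta\ge\mu[w]\,\tau(w)^\beta$.*

*Proof.* **Step 1: choice of $p$.** If $\theta(C)=\infty$, take any $p\in C$. Otherwise put $b=\alpha\theta(C)$. We claim that some $p\in C$ satisfies
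$$\sum_k2^{kb}\,\mathbb P(A_k(p,\delta))=\infty\qquad\text{for every }\delta>0.\tag{11}$$

If not, we can cover $C$ by finitely many balls $B(p_i,\delta_i/2)$ such that the series converges for each pair $(p_i,\delta_i)$. Let $\delta_0=\min_i\delta_i/2$. By (6), $q_k(\delta_0)\le\sum_i\mathbb P(A_k(p_i,\delta_i))$. So (ii) of Proposition 7 holds although (i) fails, a contradiction.

**Step 2: closing times.** Fix $\varepsilon>0$. Since $\Delta$ is connected and $C\ne\Delta$, we have $C^\varepsilon\neq C$. So there is $\delta\in(0,\varepsilon)$ for which
$$O_*=C^\varepsilon\setminus\overline{C^\delta}$$
is nonempty. Let $\mathcal O$ consist of $O_*$ and finitely many open $\varepsilon$-balls of $\Delta$ that are centred in $C$ and cover $C$.

Call $t$ a *closing time* of a path $\omega$ if $\mathcal R_t(p,\omega)$ lies in $C^\varepsilon$ and meets every member of $\mathcal O$, and
$$\|p+\omega(t)\|>4,\qquad\|\operatorname{dir}(p+\omega(t))-p\|<\varepsilon/4.$$

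Let $c$ and $\Lambda$ be given by Lemma 8 for $U=C^\varepsilon$, $Q=\overline{C^\delta}$, $O_0=B(p,\varepsilon/4)$ and the sets in $\mathcal O$. For $k\ge2$, let $E_k$ be the open set of paths for which there are $0<t_1<t_2$ such that
$$\mathcal R_{t_1}(p,\omega)\subset C^\delta,\quad\|p+\omega(t_1)\|>2^{k-2},\quad t_2\text{ is a closing time},\quad\|p+\omega(t_2)\|<\Lambda2^{k+2}.$$
By (7), the strong Markov property at $\zeta_k$ and scaling,
$$\mathbb P(Z\in E_k)\ge c\,\mathbb P(A_k(p,\delta)).\tag{12}$$

Let $t_*$ be the infimum of the closing times of $\omega$. On $E_k$, the set $O_*$ has not been visited by time $t_1$. Hence
$$t_1\le t_*\le t_2,\qquad2^{k-2}<\|p+\omega(t_*)\|<\Lambda2^{k+2}.\tag{13}$$
So each path belongs to at most $J=5+\log_2\Lambda$ of the sets $E_k$. By (12), $\sum_k\mathbb P(A_k(p,\delta))\le J/c$. Thus (11) cannot hold with $b=0$, which proves $\theta(C)>0$.

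**Step 3: choice of $\beta$.** There are $M$ and $\beta\in(0,\alpha\theta(C))$ such that
$$\min_l\mu(Y_l)\sum_{k=2}^M2^{(k-2)\beta}\,\mathbb P(Z\in E_k)>2DJ.\tag{14}$$
If $\theta(C)<\infty$, use (11) and (12) to obtain (14) with exponent $b$, and then decrease the exponent slightly. If $\theta(C)=\infty$, Lemma 8 with $U=C^\delta$ gives $\mathbb P(A_k(p,\delta))>0$ for some $k\ge3$. By (12), inequality (14) then holds for large finite $\beta$.

Let $E_k'\subset E_k$ be the open set obtained by also requiring $1/H_0<t_1$ and $t_2<H_0$. For large $H_0$, (14) holds with $E_k'$ in place of $E_k$. By Lemma 6 and the portmanteau theorem, for all large $T$ and all $l$,
$$\sum_{k=2}^M2^{(k-2)\beta}\,\mu\big(Y_l\cap\{W^T\in E_k'\}\big)>2DJ.\tag{15}$$
Choose $H\ge\max(H_0,\Lambda2^{M+2})$ so that (15) holds for all $T\ge H$.

**Step 4: the extensions.** Let $w$ be as in the statement. Consider a point $y\in Y_w\cap Y_\infty$ whose path $W^T$ lies in $\bigcup_{k=2}^ME_k'$. This path is a step function, so it has a first closing time $n/N(T)$. Let $u$ be the word formed by the first $n$ letters of $y$, and let $\mathcal U$ be the set of all words obtained in this way.

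Whether $n/N(T)$ is the first closing time depends only on the first $n$ letters. Hence the cylinders of the words in $\mathcal U$ are disjoint.

For $w'=wu$ we have $\tau(w')/T=\|p+W^T(n/N(T))\|$. Property 1 therefore follows from (13) and the definition of a closing time. The set of directions in property 2 is $\mathcal R_{n/N(T)}(\operatorname{dir}S(w),W^T)$, so property 2 follows from (6). Finally, (1), (13) and (15) give
$$\sum_{u\in\mathcal U}\mu[wu]\Big(\frac{\tau(wu)}T\Big)^\beta\ge\frac{\mu[w]}{DJ}\sum_{k=2}^M2^{(k-2)\beta}\mu\big(Y_w\cap\{W^T\in E_k'\}\big)>2\mu[w].$$
A finite subfamily satisfies property 3. ∎

*Proof of Theorem 1(a).* Apply Lemma 9 with $\varepsilon_i=2^{3-i}$, $i\ge1$, to obtain $\beta_i$ and $H_i$. Properties 1–3 persist when $\beta$ and $H$ are increased, so we may assume that both sequences are nondecreasing.

Since $\beta_i/\alpha<\theta(C)\le\kappa(g)$, there is $s_i>\beta_i/\alpha$ with $g(r)/r\ge(\log1/r)^{s_i}$ for all small $r$. Recall that $N$ is regularly varying of index $\alpha<1$. We can therefore choose $T_i\ge H_i$ with $T_{i+1}>H_iT_i$ such that, for all $T\ge T_i$,
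$$H_iN(T)\le T/i,\tag{16}$$
$$g(r)/r\ge i\,(H_{i+1}^2T)^{\beta_{i+2}}\qquad\text{whenever }r<\lambda^{-N(T)/H_i}.\tag{17}$$
After choosing $T_1$, pick a word $w_0$ with $[w_0]\subset I$ and $\tau(w_0)\ge T_1$, and require $T_2>\tau(w_0)$.

Say that $w$ has *level* $i$ if $T_i\le\tau(w)<T_{i+1}$. We build a tree with root $w_0$ in which each node of level $i$ satisfies $\|\operatorname{dir}S(w)-p\|<\varepsilon_i$. The root does so because $\varepsilon_1=4$. The children of a node of level $i$ are its extensions from Lemma 9 for $\varepsilon_i$. They have level $i$ or $i+1$, and their directions are within $\varepsilon_{i+1}$ of $p$, so the construction continues.

*The limit set lies in $G_C$.* Let $x$ correspond to a branch $w_0,w_1,\dots$. The numbers $\tau(w_k)$ grow at least geometrically, so the levels tend to infinity. By (16), $n(w_{k+1})-n(w_k)=o(\tau(w_k))$. Summing gives $n(w_{k+1})=o(\tau(w_k))$, and hence $\tau_n(x)/n\to\infty$. By property 2, the set of limit points of $\Gamma_x(t)/t$ is $C$. Lemma 4 gives $x\in G_C$.

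*The limit set is large.* Put $\rho(w)=\tau(w)^{\beta_i}$ for $w$ of level $i$. Property 3 and the monotonicity of $(\beta_i)$ give the first hypothesis of Lemma 5.

Let $r$ be small and $w\in\mathcal W_r$. Let the grandparent of $w$ have level $i$ and total return time $T$. Then $n(w^-)\ge N(T)/H_i$, so (17) applies to $r$. Also, $w$ has level at most $i+2$, and $\tau(w)\le H_{i+1}^2T$. Therefore
$$\rho(w)\le \frac{g(r)}{i\,r}.$$
Each level contains finitely many nodes, so $i\to\infty$ uniformly as $r\to0$. Lemma 5 completes the proof. ∎

## 5. Proof of Theorem 1(b)

Locally Lipschitz maps between intervals preserve $\mathcal H^g$-null sets, because an interval of length $Kr$ is covered by $\lceil K\rceil$ intervals of length $r$. Also $V(f^kx)=V(x)$. By the second part of (H4), it therefore suffices to consider points of $Y_\infty$.

By (1) and the first part of (H4), there is $B>1$ with
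$$\sum_{n(w)=n}|w|^{1-\eta}\le B^n\qquad(n\ge1).\tag{18}$$

Since $\theta(C)>0$, we can apply Proposition 7 with $b=\alpha\max(\kappa(g),0)$. We obtain $\varepsilon$, $T_0$ and $s>\max(\kappa(g),0)$ as in (iv).

For a word $w$ with $\tau(w)\ge T_0$, let $P_w$ be the set of $x\in[w]\cap Y_\infty$ such that $\Gamma_x(t)/t\in C^\varepsilon$ for all $t\ge\tau(w)$. By Lemma 4, these countably many sets cover $\{x\in Y_\infty:V(x)\subset\nu_C\}$. By (iv) and (1), the $n$-cylinders meeting $P_w$ have total length at most $K_wn^{-s}$.

Given small $r$, put $n=\lfloor\eta\log(1/r)/(2\log B)\rfloor$, so that $B^n\le r^{-\eta/2}$. By (18), at most $r^{\eta/2-1}$ of the $n$-cylinders have length at least $r$. The others have total length at most $r^{\eta/2}$.

Remove from $\bigcup_lY_l$ the $n$-cylinders that have length at least $r$ and miss $P_w$. What remains contains $P_w$ and is a union of at most $\ell+r^{\eta/2-1}$ intervals. Since the $n$-cylinders have full measure in $\bigcup_lY_l$, these intervals have total length at most $K_wn^{-s}+r^{\eta/2}$.

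Thus $P_w$ can be covered by $O(r^{-1}(\log1/r)^{-s})$ intervals of length $r$. Since $s>\kappa(g)$,
$$\mathcal H^g(P_w)\le K\liminf_{r\to0}\frac{g(r)}{r(\log1/r)^s}=0.\qquad∎$$

## 6. Proof of Theorem 2

**(a)** Positivity is part of Lemma 9. If $C$ contains a vertex, then (iii) of Proposition 7 fails for $b=\alpha$, so $\theta(C)\le1$.

Suppose $C$ contains an open ball $U$ of $\Delta$. Apply Lemma 8 with a smaller closed ball $Q\subset U$ and $O_0=\operatorname{int}Q$. Start the process in $Q$, and restart it each time its direction is in $Q$ and its norm has at least quadrupled since the previous restart. By the strong Markov property and scaling, with probability at least $c^n$ it reaches norm at least $4^n$ while all its directions stay in $C$.

Hence $\sum_{k\ge2n}q_k(\varepsilon)\ge c^n$ for all $n\ge1$ and $\varepsilon>0$. So (ii) fails when $4^bc\ge1$, and $\theta(C)<\infty$.

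**(b)** Fix $k\ge2$ and $\delta>0$. On $A_k(p,\varepsilon)$, either $\|Z_\delta\|\ge1$ or
$$p+Z_\delta\in\{z\in\mathbb R_+^d:\ 0<\|z\|<2,\ \operatorname{dir}z\in C^\varepsilon\}.$$
The volume of this set tends to zero with $\varepsilon$. Since $Z_\delta$ has a density, the probability of the second alternative tends to zero uniformly in $p$. Thus $q_k(0+)\le\mathbb P(\|Z_\delta\|\ge1)$. Letting $\delta\to0$ gives $q_k(0+)=0$.

So (iii) holds for every $b$ if $C$ contains no vertex, and exactly for $b<\alpha$ otherwise. Proposition 7 gives the result.

**(c)** The process $L_t=\langle h,Z_t\rangle$ is strictly $\alpha$-stable. Its Lévy measure has upper and lower tails $A_\pm u^{-\alpha}$. We use two classical facts from [B, Chapter VIII, §1 and Proposition 2].

First, Zolotarev's formula says that $\vartheta(h):=\mathbb P(L_1<0)$ equals the arctangent expression in the theorem. Second, for each $x>0$ there is $K_x>0$ such that
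$$\mathbb P\big(\inf_{s\le t}L_s\ge-x\big)\sim K_x\,t^{-\vartheta(h)}\qquad(t\to\infty).$$

Take $p\in\Delta$ with $x=\langle h,p\rangle>0$. The event above implies $\mathcal R_t(p,Z)\subset C$, so $\theta(C)\le\vartheta(h)$.

For the reverse inequality, normalize so that $\max_j|h_j|=1$, and put $h^\varepsilon=h+\varepsilon(1,\dots,1)$. Then $\langle h^\varepsilon,\cdot\rangle>0$ on $C^\varepsilon$. For small $\varepsilon$, the vector $h^\varepsilon$ has entries of both signs, and $\mathcal R_t(p,Z)\subset C^\varepsilon$ implies $\inf_{s\le t}\langle h^\varepsilon,Z_s\rangle\ge-2$ for every $p\in C$. Hence
$$\theta(C)\ge\lim_{\varepsilon\to0}\vartheta(h^\varepsilon)=\vartheta(h).\qquad∎$$

## 7. Proof of Theorem 3

We no longer assume (H3).

**Blocks.** Assume the tail condition. We claim that for each $i\ge1$ and each type $j$ there is a finite set $\mathcal U_{ij}$ of words with two properties. First, every $u\in\mathcal U_{ij}$ satisfies
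$$n(u)\le\tau(u)/i,\qquad\|S(u)-\tau(u)\mathbf e_j\|\le\tau(u)/i.\tag{19}$$
Second, every word $w$ has a family of extensions $wu$ with $u\in\mathcal U_{ij}$, with disjoint cylinders, such that
$$\sum_u\mu[wu]\,e^{n(u)/i}\ge\mu[w].\tag{20}$$

By (1), there is a finite set $\mathcal A$ of letters with $\sum_{a\in\mathcal A}\mu[wa]\ge e^{-1/(2i)}\mu[w]$ for all $w$. By the tail condition, there are $t_k\to\infty$ and integers $n_k\to\infty$ with $n_k=o(t_k)$ and $\mu_j(t_k)=e^{-o(n_k)}$. Let $\mathcal A_k$ be a finite set of letters of type $j$ with $\tau>t_k$ and total measure at least $\mu_j(t_k)/2$.

Consider the words consisting of $n_k$ letters from $\mathcal A$, then a connector, then a letter from $\mathcal A_k$. All letters but the last contribute $O(n_k)=o(t_k)$ to the return time, so (19) holds for large $k$. Given $w$ and the first $n_k$ letters, choose the connector by (2). The resulting cylinders are disjoint and have total measure at least
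$$\tfrac12c_0\,e^{-n_k/(2i)}\mu_j(t_k)\,\mu[w].$$
This gives (20) for large $k$, and proves the claim.

**A target curve.** Fix a point of $C$. For $i=1,2,\dots$ take a polygonal loop in $C^{1/i}$ that is based at this point and passes through a $1/i$-net of $C$. Concatenate these loops, with speed tending to zero. This gives a curve $\varphi:[0,\infty)\to\Delta$ whose set of limit points is $C$. Put
$$\Phi(t)=\int_0^t\varphi(\log(1+u))\,du.$$
Then $\Phi$ is coordinatewise nondecreasing, $\|\Phi(t)\|=t$, and $\Phi(t)/t-\varphi(\log(1+t))\to0$.

**The tree.** Let $i(k)$ increase to infinity so slowly that
$$R_k:=\max\{\tau(u):u\in\mathcal U_{ij},\ i\le i(k),\ j\le d\}=o(k).$$
Each node $w$ carries a vector $S^*(w)\in\mathbb R_+^d$ of norm $\tau(w)$. Start from any word $w_0$, with $S^*(w_0)=S(w_0)$ and $\rho(w_0)=1$.

For a node $w$ of generation $k$, choose $j$ with $S_j^*(w)\le\Phi_j(\tau(w))$. Such a $j$ exists because the two vectors have equal norms. The children of $w$ are the extensions in (20) for $i(k)$ and $j$. Set
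$$S^*(wu)=S^*(w)+\tau(u)\mathbf e_j,\qquad\rho(wu)=\rho(w)e^{n(u)/i(k)}.$$

By induction, every coordinate of $S^*(w)-\Phi(\tau(w))$ is at most $\tau(w_0)+R_k$. These coordinates sum to zero and $\tau(w)\ge k$, so $S^*(w)-\Phi(\tau(w))=o(\tau(w))$. By (19), also $S(w)-S^*(w)=o(\tau(w))$ and $n(w)=o(\tau(w))$. Each block adds only $o(\tau(w))$ to the return time. Lemma 4 therefore shows that the limit set lies in $G_C$.

Uniformly over nodes of generation $k\to\infty$, we have $\log\rho(w)=o(n(w))$ and $n(w)/n(w^-)\to1$. Hence $\max_{\mathcal W_r}\rho=r^{-o(1)}$. By (20), Lemma 5 applies to $g(r)=r^s$ for every $s\in(0,1)$. So $\dim_HG_C=1$.

**The converse.** Suppose (H4) holds and $\mu_j(t)$ decays exponentially. Let $S_n^j$ denote the $j$th coordinate of $S_n$. By (1), there are $c>0$ and $B_1$ with $\int e^{cS_n^j}\,d\mu\le B_1^n$ for all $n$.

Let $x\in G_{\{\mathbf e_j\}}\cap Y_\infty$. By Lemma 4, $S_n^j(x)/n\to\infty$. So for any $M$ and all large $n$, the point $x$ lies in an $n$-cylinder on which $S_n^j>Mn$. These cylinders have total length at most $DB_1^ne^{-cMn}$. Inequality (18) did not use (H3), so together with Cauchy–Schwarz it shows that they satisfy
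$$\sum|w|^{1-\eta/2}\le\big(DB_1^nB^ne^{-cMn}\big)^{1/2}.$$
For large $M$ this is summable in $n$. Hence $\dim_H(G_{\{\mathbf e_j\}}\cap Y_\infty)\le1-\eta/2$. The second part of (H4) extends this bound to $G_{\{\mathbf e_j\}}$. ∎

## References

[A] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, American Mathematical Society, 1997.

[AD] J. Aaronson, M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs–Markov maps, *Stoch. Dyn.* 1 (2001).

[ATZ] J. Aaronson, M. Thaler, R. Zweimüller, Occupation times of sets of infinite measure for ergodic transformations, *Ergodic Theory Dynam. Systems* 25 (2005).

[B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[CG] D. Coates, K. Gelfert, Hausdorff dimension of sets of generic points for non-statistical dynamical systems, arXiv:2509.00241.

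[CMT] D. Coates, I. Melbourne, A. Talebi, Natural measures and statistical properties of non-statistical maps with multiple neutral fixed points, 2026 (preprint 2024).

[GR] K. Gelfert, M. Rams, The Lyapunov spectrum of some parabolic systems, *Ergodic Theory Dynam. Systems* 29 (2009).

[JJÖP] A. Johansson, T. Jordan, A. Öberg, M. Pollicott, Multifractal analysis of non-uniformly hyperbolic systems, *Israel J. Math.* 177 (2010).

[JT] J. Jaerisch, H. Takahasi, Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches, arXiv:2004.04347.

[MSY] G.-Z. Ma, W.-Q. Shen, X. Yao, Multifractal analysis in non-uniformly hyperbolic interval maps, arXiv:2102.07324.

[S] T. Sera, Functional limit theorem for occupation time processes of intermittent maps, *Nonlinearity* 33 (2020).

[TK] M. Tyran-Kamińska, Convergence to Lévy stable processes under some weak dependence conditions, *Stochastic Process. Appl.* 120 (2010), arXiv:0907.1185.
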